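# Deborah number and loss of coherence in shaken trapped Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonequilibrium states of shaken condensates have been classified by an effective temperature $T_{\rm eff}$ and the related Fresnel and Mach numbers, with coherence found to vanish at $T_{\rm eff}\approx T_c$. We prove, for the ergodic kinetic equation of a harmonically trapped Bose gas, that a second parameter is needed. This is a *Deborah number* ${\rm De}$, the ratio of the pumping power to the rate of collisional energy transfer. For arbitrary low-energy pumping at constant power, the condensate depletion $d\le1/2$ obeys $T_{\rm eff}/T_c\asymp d^{5/3}({\rm De}+d)^{-1/3}$, with explicit upper and lower constants. Fast pumping empties the condensate at $T_{\rm eff}\asymp T_c\,{\rm De}^{-1/3}$, which can be arbitrarily far below $T_c$. For a classical field, the latter law holds for slow pumping as well.

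## 1 Introduction

Shaking a trap is a standard way of driving a Bose-Einstein condensate far from equilibrium. It produces vortices, vortex tangles, and finally wave turbulence. To compare different experiments, one needs dimensionless quantities that tell how far this process has gone.

Yukalov, Novikov, and Bagnato [1] proposed the effective temperature
$$T_{\rm eff}=\tfrac23\,[E_{\rm kin}(t)-E_{\rm kin}(0)]$$
together with a Fresnel number and a Mach number. For a given trap and reference density, both numbers are functions of $T_{\rm eff}$. In their simulation, coherence disappeared when $T_{\rm eff}$ was almost equal to the condensation temperature $T_c$. The scheme is retained in later works [2,3]. A recent experiment [4] also sorts the states reached after relaxation by the injected energy.

Is the energy sufficient while the pumping is on? For cascades in box traps, the energy flux is known to be a state variable [5–7], and it fixes the Kolmogorov-Zakharov spectra [8–10]. Those results describe stationary spectra with a sink, not the condensate fraction of a closed gas that is being heated. Rigorous results on condensation in kinetic theory [11–13] concern uniform gases without pumping. We know of no earlier two-sided bound on the threshold for the loss of the condensate under pumping.

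This paper has two aims. The first is to bound the number of excited atoms from both sides, whatever the details of the pumping. The second is to turn these bounds into a two-parameter characterization, which shows when $T_c$ is the right scale for the threshold and what replaces it otherwise.

We use three known ideas: the convexity property of the cubic collision term [11,12], the Bernstein transform, which reduces coagulation equations to Hamilton-Jacobi equations [14,15], and moment estimates of Povzner type [16]. All the estimates needed are derived below.

## 2 Generation of excited atoms by low-energy pumping

We consider $N$ atoms of mass $m$ and scattering length $a_s$ in a harmonic trap of mean frequency $\omega_0$. They are described by the ergodic quantum Boltzmann equation [17–19]. Energy is measured in units of $\hbar\omega_0$, and time in units of $1/\kappa$, where
$$\kappa=\frac{8ma_s^2\omega_0^2}{\pi\hbar}.$$
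Level $j\ge0$ has degeneracy $g_j=(j+1)(j+2)/2$ and contains $N_j=g_jf_j$ atoms. The equation is
$$
\dot N_j=\sum_{j+n=p+q}g_{\min(j,n,p,q)}\big[f_pf_q(\eta+f_j+f_n)-f_jf_n(\eta+f_p+f_q)\big]+\Phi_{j-1}-\Phi_j . \tag{1}
$$
The value $\eta=1$ gives the quantum gas. The value $\eta=0$ gives the wave kinetic equation of a classical field. Initially $N_0=N$.

The pumping is represented by continuous currents $\Phi_j(t)$ from level $j$ to level $j+1$. We assume only that
$$
\Phi_j\ge0,\qquad \Phi_j=0\ \text{ unless }\ 0\le j<J,\qquad \sum_j\Phi_j=NP. \tag{2}
$$
Thus any upward transitions within a low-energy band $j\le J$ are allowed, and $P$ is the constant power per atom. Write
$$N'=N-N_0,\qquad M_k=\sum_{j\ge1}j^kN_j .$$
The energy per atom is $E=M_1/N=Pt$. We consider nonnegative solutions that are continuously differentiable in the norm $\sum(1+j)^4|N_j|$.

Such solutions exist. For example, take
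$$
\Phi_j=NP\,N_j\Big/\sum_{i<J}N_i\qquad(j<J). \tag{3}
$$
Each cubic collision rate is at most the product of the three populations involved. The total quadratic rate for a pair $p\le q$ is at most $N_pN_q$, because $2q+1\le g_q$. No outgoing level exceeds $p+q$. Hence the right-hand side of (1) is locally Lipschitz in the above norm, and at fixed $N$ it grows at most linearly with this norm. All losses from level $j$ are proportional to $N_j$. A unique nonnegative solution therefore exists until the levels below $J$ are empty.

For a test function $\varphi$, put $n=p+q-j$ and $\Delta\varphi=\varphi_j+\varphi_n-\varphi_p-\varphi_q$. Exchanging summation indices gives
$$
\frac{d}{dt}\sum_j\varphi_jN_j=\mathcal C[\varphi]+\eta\,\mathcal B[\varphi]+\sum_j\Phi_j(\varphi_{j+1}-\varphi_j), \tag{4}
$$
where
$$
\mathcal C=\sum_{p,q}\sum_{j=0}^{p+q}g_{\min}f_pf_qf_j\,\Delta\varphi,\qquad
\mathcal B=\frac12\sum_{p,q}f_pf_q\,S(p,q),\qquad
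S=\sum_{j=0}^{p+q}g_{\min}\Delta\varphi .
$$
Below, $C$ denotes absolute constants. The estimates come in five steps.

(i) *Stimulated collisions.* Order the indices $p,q,j$ as $a\le b\le c$, and average over which of them plays the role of $j$. As in [11,12], this gives
$$\mathcal C=\frac13\sum_{p,q,j}f_pf_qf_j\,G,$$
$$
G=g_a\big[\varphi_{c+h}+\varphi_{c-h}-2\varphi_c\big]+g_l\big[\varphi_c+\varphi_l-\varphi_a-\varphi_b\big]. \tag{5}
$$
Here $h=b-a$ and $l=a+b-c$, and the second term is absent if $l<0$. The first term combines the cases $j=a$ and $j=b$, and the second is the case $j=c$. For concave $\varphi$, both brackets are nonpositive.

(ii) *Flux inequality.* Take the concave function $\varphi_j=1-e^{-\beta j}$ with $\beta>0$, and define
$$Y(\beta,t)=\sum_j N_j(1-e^{-\beta j}).$$
Then $Y\le\beta M_1$, and $Y\to N'$ as $\beta\to\infty$. The pumping term in (4) is at most $\beta NP$.

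In $S(p,q)$ with $p\le q$, only the terms with $p<j<q$ are positive. For them, $g_{\min}=g_p$ and
$$
\Delta\varphi=e^{-\beta p}\big(1-e^{-\beta(j-p)}\big)\big(1-e^{-\beta(q-j)}\big)\le\beta\min(j-p,\,q-j).
$$
Thus $S\le\beta g_p(q-p)^2/4\le\beta g_pg_q/2$, and $\mathcal B\le\beta NN'/2$.

In $\mathcal C$, keep only the first bracket of (5), and only the triples with exactly one zero index. This gives $\mathcal C\le-N_0D$, where
$$
D=\sum_{b,c\ge1}f_bf_c\,e^{-\beta(b+c)}u_{\min(b,c)}=\sum_{k\ge1}(u_k-u_{k-1})F_k^2,
$$
$$
u_k=(e^{\beta k}-1)^2,\qquad F_k=\sum_{j\ge k}f_je^{-\beta j}.
$$
Since $kg_k-(k-1)g_{k-1}=\frac32k(k+1)$, we also have
$$\partial_\beta Y=\sum_{k\ge1}\tfrac32k(k+1)F_k .$$
The Cauchy-Schwarz inequality now yields
$$
(\partial_\beta Y)^2\le I(\beta)\,D,\qquad I(\beta)=\frac94\sum_{k\ge1}\frac{k^2(k+1)^2}{u_k-u_{k-1}} .
$$
Collecting the terms, we obtain a closed inequality of Hamilton-Jacobi type,
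$$
\partial_tY\le\beta N\Big(P+\frac{\eta N'}{2}\Big)-\frac{N_0}{I(\beta)}\,(\partial_\beta Y)^2 . \tag{6}
$$

By convexity, $u_k-u_{k-1}\ge u_k/k\ge\beta^2ke^{\beta k}$. So the $k$-th term of $I$ is at most $9\beta^{-2}k^3e^{-\beta k}$, and $I\le C\beta^{-6}$ for all $\beta$. Dominated convergence of the Riemann sums gives
$$
\lim_{\beta\to0}\beta^6I=\frac98\int_0^\infty\frac{x^4\,dx}{e^x(e^x-1)}=27\,[\zeta(5)-1]<1 .
$$
Consequently, there is an absolute constant $\beta_*>0$ such that
$$
\int_{\beta_0}^\infty\sqrt{\beta I(\beta)}\;d\beta\le\tfrac23\,\beta_0^{-3/2}\qquad(0<\beta_0\le\beta_*). \tag{7}
$$

(iii) *Number of excited atoms.* Let $X=dN<N$ be the maximum of $N'(s)$ over $0\le s\le t$, and put
$$W=\frac{P+\eta X/2}{1-d}.$$
On this time interval, (6) implies
$$\partial_sY\le(1-d)N\,\big[\beta W-(\partial_\beta Y)^2/I\big].$$
For $\delta>0$, introduce the barrier
$$
H(\beta)=\beta_0M_1(t)+\delta+\int_{\beta_0}^{\beta}\sqrt{(W+\delta)\,\beta'I(\beta')}\;d\beta' .
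$$

Consider any rectangle $\beta_0\le\beta\le\beta_1$, $0\le s\le t$. We have $Y<H$ at $s=0$ and at $\beta=\beta_0$. Suppose that $Y$ reaches $H$ somewhere, and take the earliest such time. At the contact point $\partial_sY\ge0$. Also $\partial_\beta Y\ge H'$ there, because $Y\le H$ at smaller $\beta$. But then the differential inequality gives $\partial_sY\le-(1-d)N\beta\delta<0$, a contradiction.

Hence $Y<H$ throughout. Letting $\delta\to0$ and $\beta\to\infty$, and using (7), we find
$$
X\le\beta_0M_1(t)+\tfrac23\,W^{1/2}\beta_0^{-3/2}\qquad(0<\beta_0\le\beta_*). \tag{8}
$$

(iv) *Spreading by stimulated collisions.* For a bound in the opposite direction, take $\varphi_j=j^4$. The pumping term in (4) is at most $4J^3NP$.

The first bracket in (5) equals $12c^2h^2+2h^4\le14c^2h^2$. The second is at most $12c^2(c-a)(c-b)$. When $l\ge0$, we have $(c-a)(c-b)\le ab$ and $g_l\le g_a$. Since $h^2+ab\le b^2$,
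$$G\le14\,g_ab^2c^2\le56\,g_ag_bg_c .$$
Moreover, $G=0$ if $b=0$, so at least two of the three atoms must be excited. Therefore
$$
\mathcal C[j^4]\le\tfrac{56}{3}\big(N'^3+3N_0N'^2\big)\le\min\Big(56NN'^2,\ \tfrac{56}{3}N^3\Big). \tag{9}
$$

(v) *Spreading by spontaneous collisions.* For $p\le q$ and $q\ge1$,
$$
\frac{S}{g_p}=\sum_{j=p}^{q}\big[j^4+(p+q-j)^4-p^4-q^4\big]+2\sum_{k=1}^{p}\frac{g_{p-k}}{g_p}\big[(p-k)^4+(q+k)^4-p^4-q^4\big].
$$
Here $g_{p-k}/g_p=(1-k/p)^2+O(1/p)$. Replacing both sums by integrals costs $O(q^4)$, uniformly in $p$. After division by $g_q=\frac12q^2[1+O(1/q)]$, the two integrals contribute, with $x=p/q$,
$$
q^3\Big(-\frac65+2x-2x^4+\frac65x^5\Big)\quad\text{and}\quad q^3\Big(\frac43x^2+\frac45x^3+\frac4{15}x^4-\frac{76}{105}x^5\Big).
$$
Thus $S/(g_pg_q)=q^3v(x)+O(q^2)$, where
$$105\,v(x)=-126+210x+140x^2+84x^3-182x^4+50x^5 .$$

Pairs containing a condensate atom have $v(0)=-6/5$. For the other pairs, use the identity
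$$
88(1+x^3)-105\,v(x)=(1-x)^2(214+218x+82x^2-50x^3),
$$
whose right-hand side is nonnegative on $[0,1]$. It follows that
$$\mathcal B[j^4]\le\Big(\frac{88}{105}N'-\frac65N_0\Big)M_3+CNM_2 .$$
Finally, $CM_2\le10^{-3}M_3+C'N'$ with another absolute constant $C'$. Substituting $N'=N-N_0$, we get
$$
\mathcal B[j^4]\le(0.84\,N-2.03\,N_0)\,M_3+CNN' . \tag{10}
$$
The negative term describes a fast atom sharing its energy with a condensate atom.

## 3 Two-parameter characterization of nonequilibrium states

In an oscillator level, half of the energy is kinetic. The effective temperature of [1] is therefore $T_{\rm eff}=E/3$. With $T_c=[N/\zeta(3)]^{1/3}$, we define
$$
\theta=\frac{T_{\rm eff}}{T_c},\qquad \theta^3=\frac{\zeta(3)E^3}{27N}=\frac{\zeta(3)M_1^3}{27N^4}.
$$

The second characteristic compares pumping with collisions. In a harmonic trap, the mean collision rate of a Boltzmann gas multiplied by $k_BT$ equals $\kappa N\hbar\omega_0/2$, at any temperature. This gives a natural unit of power. In rheology, the ratio of a relaxation time to a process time is called the Deborah number [20]. Accordingly, in ordinary units, we set
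$$
{\rm De}=\frac{P}{\kappa N\hbar\omega_0}=\frac{\pi P}{8Nma_s^2\omega_0^3}. \tag{11}
$$
In the units of Section 2, ${\rm De}=P/N$.

Let the *depletion* $d$ be the largest value of $N'/N$ reached up to the time considered, and put
$$
\Lambda(d)=\Big(\frac{d^2N}{{\rm De}+\eta d}\Big)^{1/3}=\Big(\frac{X^2}{P+\eta X}\Big)^{1/3}.
$$
As the theorem will show, $\Lambda$ is the scale of the energy per excited atom. We require it to lie well above the pumped band. This always holds for large $N$ at fixed $d$, ${\rm De}$, and $J$.

**Theorem.** *There is an absolute constant $\Lambda_0$ such that the following holds for $\eta=0$ and $\eta=1$, for every pumping (2), and at every time up to which that pumping is maintained.*

*(a) If $d\le5/6$ and $\Lambda(d)\ge\Lambda_0J$, then*
$$
\theta\ge0.15\left[\frac{d^5(1-d)}{{\rm De}+\eta d/2}\right]^{1/3}. \tag{12}
$$

*(b) If $d\le1/2$ and $\Lambda(d)\ge\Lambda_0J$, then*
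$$
\theta\le1.36\left[\frac{d^5}{{\rm De}+\eta d/23}\right]^{1/3}. \tag{13}
$$

*(c) If ${\rm De}>0.21\eta$ and $\Lambda(1)\ge\Lambda_0J$, then the pumping (3) empties all levels below $J$ in finite time. The value $\theta_*$ reached at that moment satisfies*
$$
\frac{0.06}{({\rm De}+\eta/2)^{1/3}}\le\theta_*\le\frac{0.95}{{\rm De}^{1/3}\,(1-0.21\eta/{\rm De})^{4/3}} . \tag{14}
$$
*No pumping of the form (2) can be maintained beyond the upper value in (14).*

*Proof of (a).* In (8), choose $\beta_0=(25W/9X^2)^{1/3}$. For $d\le5/6$ we have $\beta_0^3\le\frac{50}{3}\Lambda^{-3}$, so $\beta_0\le\beta_*$ when $\Lambda_0$ is large. The last term of (8) equals $2X/5$. Hence $M_1\ge3X/(5\beta_0)$, that is, $M_1^3\ge(3/5)^5X^5/W$. This gives
$$\theta^3\ge\frac{9\zeta(3)}{3125}\,\frac{d^5(1-d)}{{\rm De}+\eta d/2}.$$
Since $9\zeta(3)/3125>0.15^3$, inequality (12) follows.

*Proof of (b).* Up to time $t$ we have $N_0\ge N/2$ and $N'\le X$. Equations (4), (9), and (10) give
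$$\dot M_4\le4J^3NP+56NX^2-0.175\,\eta NM_3+C\eta NX .$$
By Hölder's inequality, $M_3\ge M_1^3/X^2$ and $M_4\ge M_1^4/X^3$, where $M_1(s)=NPs$. Put $L=M_1(t)/X=E/d$. Then
$$M_4(t)\ge NtPL^3,\qquad \int_0^tM_3\,ds\ge\tfrac14\,tXL^3 .$$
Integrate the differential inequality and divide by $Nt$. Since $0.175/4>1/23$,
$$
L^3\Big(P+\frac{\eta X}{23}\Big)\le56X^2+4J^3P+C\eta X\le56X^2\big[1+C(J/\Lambda)^3\big].
$$
Now $\theta^3=\zeta(3)d^3L^3/(27N)$ and $56\zeta(3)/27<1.36^3$. So (13) holds for large $\Lambda_0$.

*Proof of (c).* Put $y=(M_4/N)^{1/4}$. Hölder's inequality gives $E\le y$ and $M_3\le Ny^3$. By (9) and (10),
$$
\frac{d\,y^4}{dt}\le A+0.84\,\eta Ny^3,\qquad A=\tfrac{56}{3}N^2\big[1+C(J/\Lambda(1))^3\big].
$$
Whenever $y>(At)^{1/4}$, this implies $\dot y\le\frac{d}{dt}(At)^{1/4}+0.21\eta N$. Since $y(0)=0$,
$$E\le y\le(At)^{1/4}+0.21\,\eta Nt .$$
Substituting $t=E/P$, we obtain
$$E^3\le\frac{A}{P}\,\Big(1-\frac{0.21\eta}{\rm De}\Big)^{-4}.$$
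As $56\zeta(3)/81<0.95^3$, this is the upper bound in (14), and it holds for every pumping (2).

The solution with pumping (3) thus ends in finite time. By Section 2, this can happen only through the emptying of the levels below $J$. Before that, the depletion passes through $d=5/6$. Applying (a) at that moment, with $\Lambda(5/6)\ge(5/6)^{2/3}\Lambda(1)$ and $\Lambda_0$ enlarged accordingly, gives the lower bound. ∎

For $d\le1/2$, parts (a) and (b) combine into a nonequilibrium equation of state:
$$
0.11\,\frac{d^{5/3}}{({\rm De}+\eta d)^{1/3}}\;\le\;\frac{T_{\rm eff}}{T_c}\;\le\;3.9\,\frac{d^{5/3}}{({\rm De}+\eta d)^{1/3}} . \tag{15}
$$
Because the two sides match, all the exponents are exact. Up to numerical factors, the pair $(T_{\rm eff}/T_c,\ {\rm De})$ determines the depletion, whatever the atomic species, the trap frequency, and the form of the pumping. There are two regimes.

In the *thermal regime*, where $\eta=1$ and ${\rm De}\ll d$, we have $\theta\asymp d^{4/3}$. This agrees with the equilibrium relation $\theta=[\zeta(4)/\zeta(3)]\,d^{4/3}\approx0.90\,d^{4/3}$, although thermalization was nowhere assumed. Here $T_c$ is the correct scale for the loss of coherence.

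In the *cascade regime*, where $\eta=0$ or ${\rm De}\gg d$, we have
$$d\asymp{\rm De}^{1/5}\,\theta^{3/5}.$$
The depletion then depends on the combination $P^{4/3}t$, not on the injected energy $Pt$. The threshold value of $T_{\rm eff}$ scales as $P^{-1/3}$. The threshold Fresnel number of [1], which is proportional to $T_{\rm eff}^{1/2}$, scales as $P^{-1/6}$. The underlying relation $P\asymp X^2/L^3$ is what a constant-flux argument of Kolmogorov-Zakharov type [8] would suggest. The theorem establishes it without assuming a stationary or self-similar spectrum.

The second parameter cannot be dropped. Fix a small $d_1>0$. By (12), a pumping with ${\rm De}\le d_1/2$ keeps the depletion below $d_1$ as long as $\theta<0.15\,d_1^{4/3}(1-d_1)^{1/3}$. By (14), a sufficiently fast pumping empties the ground level within this same range of $\theta$, provided $N$ is large. So the same effective temperature, Fresnel number, and Mach number occur both for an almost pure condensate and for an empty ground level.

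It remains to see why Ref. [1] found a threshold so close to $T_c$. Its parameters are $N=1.5\times10^5$, $\omega_0=630\ {\rm s^{-1}}$, $m=1.445\times10^{-22}$ g, and $a_s=0.577\times10^{-6}$ cm. They give $\kappa N\hbar\omega_0=4.6\times10^{-21}$ erg/s. Coherence was lost after 150 ms, at $T_{\rm eff}=23.5\,\hbar\omega_r$ with $\omega_r=2\pi\times210$ Hz. Estimating $P=3T_{\rm eff}/t$, we get ${\rm De}\approx0.14$.

For a classical field, (14) then gives $0.11\le\theta_*\le1.9$, while the reported value is $0.99$. The comparison is only indicative, since that simulation includes damping, a varying power, and an appreciable mean-field energy. It suggests that the coincidence with $T_c$ arose because ${\rm De}^{1/3}$ happened to be of order one.

## 4 Conclusion

We have replaced the one-parameter characterization of the loss of coherence in a shaken condensate by a two-parameter one, and have proved matching bounds for it. The effective temperature alone does not determine the condensate fraction. Together with the Deborah number it does, up to the numerical factors in (15). In the quantum gas, half of the condensate is lost at
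$$T_{\rm eff}\asymp T_c\min\big(1,\ {\rm De}^{-1/3}\big).$$
The condensate is emptied at $T_{\rm eff}\asymp T_c\,{\rm De}^{-1/3}$ for a classical field, and also for a quantum gas under fast pumping.

These are theorems about the kinetic equation (1), which we have not derived from the nonlinear Schrödinger equation. The model assumes ergodic mixing within energy shells and neglects mean-field shifts. It is therefore intended for $\Lambda\hbar\omega_0$ large compared with the chemical potential, and it does not describe the early vortex stages of [1]. The numerical constants are not optimal. For the quantum gas with ${\rm De}\le0.21$, the upper bound is established here only up to half depletion.

The Deborah number requires only the heating rate and known parameters of the gas. The predicted law can thus be tested by measuring the condensate fraction at equal injected energies and different pumping powers.

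## References

1. V.I. Yukalov, A.N. Novikov, and V.S. Bagnato, arXiv:1705.01768.
2. V.I. Yukalov, A.N. Novikov, E.P. Yukalova, and V.S. Bagnato, arXiv:2007.14090.
3. V.I. Yukalov and E.P. Yukalova, arXiv:2509.11166.
4. S. Sab et al., arXiv:2603.02182.
5. L.H. Dogra et al., Nature **620**, 521 (2023).
6. G. Martirosyan, K. Fujimoto, and N. Navon, arXiv:2407.08738.
7. Y. Jiang et al., arXiv:2602.06131.
8. S. Dyachenko, A.C. Newell, A. Pushkarev, and V.E. Zakharov, Physica D **57**, 96 (1992).
9. Y. Zhu, B. Semisalov, G. Krstulovic, and S. Nazarenko, Phys. Rev. Lett. **130**, 133001 (2023).
10. Y. Zhu, G. Krstulovic, and S. Nazarenko, arXiv:2408.15163.
11. X. Lu, J. Stat. Phys. **150**, 1138 (2013).
12. M. Escobedo and J.J.L. Velázquez, Invent. Math. **200**, 761 (2015).
13. G. Staffilani and M.-B. Tran, arXiv:2407.18533 and arXiv:2512.19525.
14. G. Menon and R.L. Pego, Commun. Pure Appl. Math. **57**, 1197 (2004).
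15. H.V. Tran and T.-S. Van, arXiv:1910.13424.
16. A.Ya. Povzner, Mat. Sb. **58**, 65 (1962).
17. O.J. Luiten, M.W. Reynolds, and J.T.M. Walraven, Phys. Rev. A **53**, 381 (1996).
18. M. Holland, J. Williams, and J. Cooper, Phys. Rev. A **55**, 3670 (1997).
19. D. Jaksch, C.W. Gardiner, and P. Zoller, Phys. Rev. A **56**, 575 (1997).
20. M. Reiner, Phys. Today **17**(1), 62 (1964).
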